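\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A Short Justification of Coupled Mode Equations]{A Short Justification of Coupled Mode Equations in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small and broad wave packets with $N$ carrier Bloch waves in the $d$-dimensional periodic Gross-Pitaevskii equation are governed by first order coupled mode equations. Dohnal and Wahlers proved that the error of this approximation is $O(\eps^{3/2})$ in the supremum norm for times of order $\eps^{-1}$. We give a short, self-contained proof of their theorem under weaker regularity assumptions. The ansatz is corrected once, in the physical variables, by a finite sum of modulated waves. The Bloch transformation serves only to define a norm in which such waves are bounded uniformly in $\eps$ and the linear flow is bounded uniformly in time. No expansion in eigenfunctions and no cut-off in the wave vector are needed.
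\end{abstract}

\maketitle

\noindent{\bf Key-words:} coupled mode equations, wave packets, Bloch waves, Gross-Pitaevskii equation, corrector, Wiener algebra

\section{Introduction}\label{S:intro}

When a wave packet in a nonlinear periodic medium is carried by several Bloch waves of one frequency, its envelopes travel at different group velocities and exchange energy as they go. This process is described by a first order system with constant coefficients, the coupled mode equations (CMEs). We are concerned with the accuracy of this description for the Gross-Pitaevskii equation
\begin{equation}\label{E:GP}
\ri\pa_t u+\Delta u-(V(x)+\eps W(x))u-\sigma(x)|u|^2u=0,\qquad x\in\R^d,
\end{equation}
in any dimension $d\in\N$. Here $\eps>0$ is small, $V$ and $\sigma$ are real functions on $\T:=\R^d/2\pi\Z^d$, and $W$ is a real trigonometric polynomial with arbitrary wave vectors.

For $k\in\R^d$ let $(p_n(\cdot,k))_{n\in\N}$ be an orthonormal basis of $L^2(\T)$ consisting of eigenfunctions of $-(\nabla+\ri k)^2+V$, with eigenvalues $\omega_n(k)$. Let $\B:=(-\frac12,\frac12]^d$. Given pairs $(n_j,k^{(j)})\in\N\times\B$ with a common eigenvalue $\omega_0$, the carrier waves and the wave packet ansatz are
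\begin{equation}\label{E:uapp}
\begin{aligned}
\phi_j(x)&:=p_{n_j}(x,k^{(j)})e^{\ri k^{(j)}\cdot x},\qquad j=1,\dots,N,\\
u^{\rm app}(x,t)&:=\eps^{1/2}e^{-\ri\omega_0t}\sum_{j=1}^NA_j(\eps x,\eps t)\phi_j(x).
\end{aligned}
\end{equation}
We write $k\equiv l$ for $k-l\in\Z^d$, and $\jb{f,g}:=\int_{(0,2\pi)^d}f\overline g\dd x$. With $v_g^{(j)}$ and $a_m,l^{(m)}$ as in (A2) and (A4) below, the CMEs for the envelopes $A_j(X,T)$ read
\begin{equation}\label{E:CME}
\ri\big(\pa_TA_j+v_g^{(j)}\cdot\nabla_XA_j\big)+\sum_{r=1}^N\kappa_{jr}A_r
+\sum_{k^{(\alpha)}-k^{(\beta)}+k^{(\gamma)}\equiv k^{(j)}}\Gamma_j^{\alpha\beta\gamma}A_\alpha\overline{A_\beta}A_\gamma=0
\end{equation}
for $j=1,\dots,N$, where
$$
\kappa_{jr}:=-\sum_{m:\ k^{(r)}+l^{(m)}\equiv k^{(j)}}a_m\jb{e^{\ri l^{(m)}\cdot x}\phi_r,\phi_j},\qquad
\Gamma_j^{\alpha\beta\gamma}:=-\jb{\sigma\phi_\alpha\overline{\phi_\beta}\phi_\gamma,\phi_j}.
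$$

Two methods have been used to justify such systems. Giannoulis, Mielke and Sparber \cite{GMS08} treat $W=0$ by a two-scale expansion in the physical variables, with estimates in scaled Sobolev spaces; see \cite{AS18,Dan26} for the same method at Dirac points. The correctors are easy to construct, but passing to the supremum norm costs a factor $\eps^{-d/2}$. The expansion must therefore be carried to an order which grows with $d$, and this calls for non-resonance conditions of higher order.

The second method avoids this loss by using an $L^1$-norm in the wave vector. It appears for periodic structures of small contrast in \cite{SU01}. In \cite{DH17,DR18} it is combined with the expansion in Bloch eigenfunctions of \cite{BSTU06}. This is how Dohnal and Wahlers \cite{DW} obtained the theorem which we reprove here. They rewrite \eqref{E:GP} as an infinite system for the expansion coefficients, using a norm equivalence which rests on eigenvalue asymptotics. They then truncate the envelopes in the wave vector, introduce correction terms in every band, and prove decay of these terms in the band index. Finally, they compare the $k$-dependent coefficients of the system with those of \eqref{E:CME}, and the truncated ansatz with \eqref{E:uapp}.

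Our observation is that the $L^1$-norm can be used without any of these steps. The linear flow acts on each Bloch component separately, and multiplication by a Bloch wave merely multiplies and relabels the components. Hence the first corrector can be left in the physical variables, where it has finitely many terms and cancels the leading residual exactly. The ingredients have known sources. The corrector is the classical one, as in \cite{GMS08}. The norm and its algebra property come from \cite{DH17,DR18}. The uniform bound on the linear flow is an analog of \cite[Lemma 4.3]{GMS08}. For constant coefficients, Wiener algebras play the same role in geometric optics \cite{JMR94,CL09,CDS10}. All that we need from these works is proved below.

Let $J$ be the finite set of those $l\in\B$ which are congruent modulo $\Z^d$ to one of the vectors
$$
k^{(j)},\qquad k^{(j)}+l^{(m)},\qquad k^{(\alpha)}-k^{(\beta)}+k^{(\gamma)}.
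$$
Our assumptions are numbered as in \cite{DW}.
\begin{itemize}
\item[(A1)] The pairs $(n_j,k^{(j)})$, $j=1,\dots,N$, are distinct and $\omega_{n_j}(k^{(j)})=\omega_0$. In particular, carriers with the same wave vector are orthonormal.
\item[(A2)] $\omega_{n_j}$ is differentiable at $k^{(j)}$, with gradient $v_g^{(j)}$.
\item[(A3)] If $l\in J$ and $\omega_n(l)=\omega_0$, then $(n,l)=(n_j,k^{(j)})$ for some $j$.
\item[(A4)] $W(x)=\sum_{m=-m_*}^{m_*}a_me^{\ri l^{(m)}\cdot x}$ is real valued, with $l^{(m)}\in\R^d$.
\item[(A5)] $V,\sigma\in H^s(\T,\R)$ for an even integer $s>d/2$.
\item[(A6)] The map $k\mapsto p_{n_j}(\cdot,k)\in L^2(\T)$ is continuous at $k^{(j)}$.
\end{itemize}
We normalize the Fourier transform by $a(x)=\int_{\R^d}\hat a(\xi)e^{\ri\xi\cdot x}\dd\xi$ and set $\jb{\xi}:=(1+|\xi|^2)^{1/2}$. For $q\geq0$ the weighted Wiener algebra $\cW^q$ consists of the functions with
$$
\|a\|_{\cW^q}:=\int_{\R^d}\jb{\xi}^q|\hat a(\xi)|\dd\xi<\infty .
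$$
It is closed under products and complex conjugation. Its elements are continuous, vanish at infinity, and satisfy $\sup|a|\leq\|a\|_{\cW^0}$.

\begin{theorem}\label{T:main}
Assume (A1)--(A6), and let $A_1,\dots,A_N\in C([0,T_0],\cW^{s+3})$ solve \eqref{E:CME}. Then there are $c,\eps_0>0$ with the following property. For each $\eps\in(0,\eps_0)$ equation \eqref{E:GP} has a unique solution $u\in C([0,T_0/\eps],\cW^0)$ with $u(\cdot,0)=u^{\rm app}(\cdot,0)$. It satisfies $u(x,t)\to0$ as $|x|\to\infty$, and
$$
\sup_{x\in\R^d}|u(x,t)-u^{\rm app}(x,t)|\leq c\,\eps^{3/2}\qquad\text{for all }t\in[0,T_0/\eps].
$$
\end{theorem}

The choice $s=2\lceil d/2\rceil$ gives \cite[Theorem 1]{DW}. Indeed, for this $s$ the hypotheses there include $V\in H^{s+d+\delta}(\T)$ with $\delta>0$, $\sigma\in H^{s+2}(\T)$, and $A_j\in C([0,T_0],\cW^{s_A})$ with $s_A>s+d+2\geq s+3$. They also include (A1), (A3), (A4) and stronger forms of (A2) and (A6). The solutions in \cite{DW} take values in a subspace of $\cW^0$, so they coincide with ours. Theorem \ref{T:main} asks for less regularity; for instance, $s=2$ is allowed for all $d\leq3$.

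In Sec.~\ref{S:bloch} we identify the CMEs as solvability conditions. Sec.~\ref{S:justif} introduces the norm, constructs the corrector, and estimates the residual and the error. Throughout, $c$ stands for constants which do not depend on $\eps$, on time, or on wave vectors.

\subsection{Bloch Waves and the Derivation of the Coupled Mode Equations}\label{S:bloch}

The substitution $u=\eps^{1/2}e^{-\ri\omega_0t}w$ turns \eqref{E:GP} into
\begin{equation}\label{E:w}
\ri\pa_tw=Hw+\eps G(w),
\end{equation}
where $H:=-\Delta+V-\omega_0$ and $G(w):=Ww+\sigma|w|^2w$.

For $k\in\R^d$ and $q\geq0$ let $E_k^q:=e^{\ri k\cdot x}H^q(\T)$, normed by
$$
\|f\|_q^2:=\sum_{\xi\in k+\Z^d}\jb{\xi}^{2q}|c_\xi|^2\qquad\text{for}\qquad f=\sum_{\xi\in k+\Z^d}c_\xi e^{\ri\xi\cdot x}.
$$
The space and its norm depend only on $k$ modulo $\Z^d$. In the Hilbert space $E_k^0$, with the inner product $\jb{\cdot,\cdot}$, the operator $H$ is a bounded symmetric perturbation of $-\Delta$. It is therefore self-adjoint on $E_k^2$ with compact resolvent. Its eigenvalues are $\omega_n(k)-\omega_0$. Thus (A3) says that for $l\in J$ the kernel of $H$ in $E_l^0$ is spanned by the $\phi_j$ with $k^{(j)}=l$, and is trivial if there are none.

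For a two-scale function $U(X,T,x)$ put $U^\eps(x,t):=U(\eps x,\eps t,x)$. The chain rule gives
\begin{equation}\label{E:chain}
(\ri\pa_t-H)U^\eps=\big(-HU+\eps DU+\eps^2\Delta_XU\big)^\eps,\qquad D:=\ri\pa_T+2\nabla_X\cdot\nabla_x,
\end{equation}
where on the right $H$ acts on the last argument only. The ansatz \eqref{E:uapp} corresponds to $w=U_0^\eps$ with
$$
U_0(X,T,x):=\sum_{j=1}^NA_j(X,T)\phi_j(x).
$$
Since $\cW^{s+2}$ is an algebra, \eqref{E:CME} shows that
\begin{equation}\label{E:Areg}
A_j\in C([0,T_0],\cW^{s+3})\cap C^1([0,T_0],\cW^{s+2}).
\end{equation}
As $HU_0=0$, the leading residual of $U_0^\eps$ in \eqref{E:w} is $\eps\,(DU_0-G(U_0))^\eps$. Sorting its terms by wave vector, we get $DU_0-G(U_0)=\sum_{l\in J}F_l$, where $F_l(X,T,\cdot)\in E_l^0$ is given by
\begin{equation}\label{E:F}
\begin{aligned}
F_l:={}&\sum_{k^{(r)}=l}\big(\ri\pa_TA_r\,\phi_r+2\nabla_XA_r\cdot\nabla\phi_r\big)
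-\sum_{k^{(r)}+l^{(m)}\equiv l}a_mA_r\,e^{\ri l^{(m)}\cdot x}\phi_r\\
&-\sum_{k^{(\alpha)}-k^{(\beta)}+k^{(\gamma)}\equiv l}A_\alpha\overline{A_\beta}A_\gamma\;\sigma\phi_\alpha\overline{\phi_\beta}\phi_\gamma .
\end{aligned}
\end{equation}
(The $\phi_j$ are bounded; see \eqref{E:reg} below.)

\begin{lemma}\label{L:solv}
For all $l\in J$ and all $(X,T)$, the function $F_l(X,T,\cdot)$ is orthogonal to the kernel of $H$ in $E_l^0$.
\end{lemma}

\begin{proof}
We must show $\jb{F_l,\phi_j}=0$ whenever $k^{(j)}=l$. By \eqref{E:F} and (A1), this is the $j$-th equation in \eqref{E:CME}, provided that
\begin{equation}\label{E:vg}
\jb{-2\ri\nabla\phi_r,\phi_j}=\delta_{jr}v_g^{(r)}\qquad\text{if }k^{(r)}=k^{(j)}=l.
\end{equation}
For $h\in\R^d$ let $f_h:=e^{\ri l\cdot x}p_{n_r}(\cdot,l+h)\in E_l^2$. The eigenvalue equation for $p_{n_r}(\cdot,l+h)$ reads
$$
Hf_h-2\ri h\cdot\nabla f_h=\big(\omega_{n_r}(l+h)-\omega_0-|h|^2\big)f_h .
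$$
We take the inner product with $\phi_j$. Since $H$ and $-\ri\nabla$ are symmetric and $H\phi_j=0$,
$$
\jb{f_h,-2\ri h\cdot\nabla\phi_j}=\big(\omega_{n_r}(l+h)-\omega_0-|h|^2\big)\jb{f_h,\phi_j}.
$$
Divide by $|h|$ and let $h\to0$ along a coordinate axis. Then $f_h\to\phi_r$ in $E_l^0$ by (A6), and (A2) yields the corresponding component of \eqref{E:vg}.
\end{proof}

\section{Justification of the Coupled Mode Equations}\label{S:justif}

We begin with the functional analytic tools. For $0\leq q\leq s$, $f\in E_k^s$ and $g\in E_l^q$, the product $fg$ lies in $E_{k+l}^q$ and
\begin{equation}\label{E:prod}
\|fg\|_q\leq c\|f\|_s\|g\|_q .
\end{equation}
To see this, distinguish the cases $|\xi|\leq|\zeta|$ and $|\xi|>|\zeta|$ to get
$$
\jb{\xi+\zeta}^q\leq2^q\big(\jb{\zeta}^q+\jb{\xi}^s\jb{\zeta}^{q-s}\big).
$$
Then apply Young's inequality $\ell^1*\ell^2\subset\ell^2$ to the Fourier coefficients. The two $\ell^1$-norms that arise are bounded by $c\|f\|_s$ and $c\|g\|_q$, by the Cauchy-Schwarz inequality and
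\begin{equation}\label{E:sum}
\sup_{k\in\R^d}\ \sum_{\xi\in k+\Z^d}\jb{\xi}^{-2s}<\infty .
\end{equation}

The operator $1-\Delta$ maps $E_k^{q+2}$ isometrically onto $E_k^q$, and it differs from $H$ by a multiplier covered by \eqref{E:prod}. Hence, for $0\leq q\leq s$, a function $f\in E_k^q$ lies in $E_k^{q+2}$ if and only if $Hf\in E_k^q$, and
\begin{equation}\label{E:ell}
c^{-1}\|f\|_{q+2}\leq\|Hf\|_q+\|f\|_q\leq c\|f\|_{q+2}.
\end{equation}
Using this for $q=0,2,\dots,s$ in turn, we find that
\begin{equation}\label{E:reg}
f\in E_k^0,\quad Hf\in E_k^s\qquad\Longrightarrow\qquad f\in E_k^{s+2}.
\end{equation}
In particular $\phi_j\in E_{k^{(j)}}^{s+2}\subset C^2_b(\R^d)$.

The Bloch components of $w\in\cW^0$ are
$$
w_k(x):=\sum_{\xi\in k+\Z^d}\hat w(\xi)e^{\ri\xi\cdot x},\qquad k\in\R^d .
$$
They are $\Z^d$-periodic in $k$. We work in the space
$$
\cX:=\Big\{w\in\cW^0:\ \|w\|_\cX:=\int_\B\|w_k\|_s\dd k<\infty\Big\}.
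$$

\begin{lemma}\label{L:X}
$\cX$ is a Banach space. For $w,z\in\cX$, $f\in E_l^s$, $a\in\cW^s$ and $0<\eps\leq1$,
\begin{itemize}
\item[(i)] $\|w\|_{\cW^0}\leq c\|w\|_\cX$;
\item[(ii)] $\|fw\|_\cX\leq c\|f\|_s\|w\|_\cX$, $\ \|wz\|_\cX\leq c\|w\|_\cX\|z\|_\cX$, and $\|\overline w\|_\cX=\|w\|_\cX$;
\item[(iii)] $\|a(\eps\,\cdot)f\|_\cX\leq c\|a\|_{\cW^s}\|f\|_s$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:sum} we have $\sum_{\xi\in k+\Z^d}|\hat w(\xi)|\leq c\|w_k\|_s$, and integration over $\B$ gives (i). The same inequality shows that $w\mapsto(\jb{k+\eta}^s\hat w(k+\eta))_{\eta\in\Z^d}$ is an isometry of $\cX$ onto $L^1(\B,\ell^2(\Z^d))$. So $\cX$ is complete.

The Fourier transform of a product is a convolution. Splitting it into cosets of $\Z^d$ gives
$$
(fw)_k=f\,w_{k-l},\qquad (wz)_k=\int_\B w_{k'}\,z_{k-k'}\dd k'.
$$
Also $(\overline w)_k=\overline{w_{-k}}$. Now (ii) follows from \eqref{E:prod} with $q=s$ and the periodicity of $k\mapsto\|w_k\|_s$.

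Since the $\ell^2$-norm is at most the $\ell^1$-norm,
$$
\|a(\eps\,\cdot)\|_\cX\leq\|a(\eps\,\cdot)\|_{\cW^s}=\int_{\R^d}\jb{\eps\xi}^s|\hat a(\xi)|\dd\xi\leq\|a\|_{\cW^s}.
$$
Together with (ii) this proves (iii).
\end{proof}

\begin{lemma}\label{L:lin}
If $z,g\in C([0,t_0],\cX)$ satisfy $\ri\pa_tz=Hz+g$ in the sense of distributions, then
$$
\|z(t)\|_\cX\leq c\Big(\|z(0)\|_\cX+\int_0^t\|g(\tau)\|_\cX\dd\tau\Big),\qquad t\in[0,t_0],
$$
with $c$ independent of $t_0$.
\end{lemma}

\begin{proof}
We claim that the unitary group $e^{-\ri tH}$ of $E_k^0$ satisfies
\begin{equation}\label{E:group}
\|e^{-\ri tH}f\|_q\leq c\|f\|_q,\qquad q=0,2,\dots,s,
\end{equation}
uniformly in $k$ and $t$. For $q=0$ this is unitarity. If it holds for $q$, then \eqref{E:ell} and $He^{-\ri tH}=e^{-\ri tH}H$ give
$$
\|e^{-\ri tH}f\|_{q+2}\leq c\big(\|e^{-\ri tH}Hf\|_q+\|e^{-\ri tH}f\|_q\big)\leq c\big(\|Hf\|_q+\|f\|_q\big)\leq c\|f\|_{q+2}.
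$$

Since $V$ is periodic, $(Hz)_k=Hz_k$. By Fubini's theorem, for almost every $k$ the functions $z_k,g_k$ lie in $L^1((0,t_0),E_k^s)$ and satisfy $\ri\pa_tz_k=Hz_k+g_k$ with initial value $z_k(0)$. As $s\geq2$, this is a strong solution in $E_k^0$. Therefore
$$
z_k(t)=e^{-\ri tH}z_k(0)-\ri\int_0^te^{-\ri(t-\tau)H}g_k(\tau)\dd\tau .
$$
Apply \eqref{E:group} with $q=s$ and integrate over $k\in\B$. This proves the estimate for almost every $t$, and by continuity for every $t$.
\end{proof}

\subsection{The extended ansatz}\label{S:ext}

For $l\in J$ let $S_l$ be the operator in $E_l^0$ which vanishes on the kernel of $H$ and inverts $H$ on the orthogonal complement. It is well defined because $H$ is self-adjoint with compact resolvent. For $f\in E_l^s$, the function $HS_lf$ differs from $f$ by a combination of the $\phi_j$. So \eqref{E:reg} shows that $S_l$ maps $E_l^s$ into $E_l^{s+2}$. We define
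$$
U_1(X,T,\cdot):=\sum_{l\in J}S_lF_l(X,T,\cdot),\qquad w^{\rm ext}:=U_0^\eps+\eps U_1^\eps .
$$
By Lemma \ref{L:solv},
\begin{equation}\label{E:cell}
HU_1=\sum_{l\in J}F_l=DU_0-G(U_0).
\end{equation}

All functions of $x$ which occur in \eqref{E:F} lie in $E_l^s$, by \eqref{E:prod} and \eqref{E:reg}. The terms containing $\pa_TA_r$ are annihilated by $S_l$. Consequently $U_1$ is a finite sum of products
\begin{equation}\label{E:U1}
b(X,T)\psi(x),\qquad b\in C([0,T_0],\cW^{s+2})\cap C^1([0,T_0],\cW^{s+1}),\quad\psi\in E_l^{s+2},
\end{equation}
with $l\in J$. Indeed, each $b$ is one of $A_r$, $\pa_{X_i}A_r$ or $A_\alpha\overline{A_\beta}A_\gamma$, and its regularity follows from \eqref{E:Areg}.

\subsection{The residual estimate}\label{S:res}

Equations \eqref{E:chain}, \eqref{E:cell} and $HU_0=0$ give the exact identity
\begin{equation}\label{E:res}
(\ri\pa_t-H)w^{\rm ext}=\eps G(U_0^\eps)+\eps^2R,\qquad R:=\big(\Delta_XU_0+DU_1+\eps\Delta_XU_1\big)^\eps .
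\end{equation}
By \eqref{E:Areg} and \eqref{E:U1}, each of $U_0$, $U_1$, $\Delta_XU_0$, $DU_1$ and $\Delta_XU_1$ is a finite sum of products $a(X,T)f(x)$ which do not depend on $\eps$, with $a\in C([0,T_0],\cW^s)$ and $f\in E_l^s$, $l\in J$. Lemma \ref{L:X}(iii) now shows that $U_0^\eps$, $U_1^\eps$ and $R$ belong to $C([0,T_0/\eps],\cX)$, and that
\begin{equation}\label{E:bounds}
\|U_0^\eps(t)\|_\cX+\|U_1^\eps(t)\|_\cX+\|R(t)\|_\cX\leq c\qquad\text{for }0<\eps\leq1,\ t\in[0,T_0/\eps].
\end{equation}

\subsection{The error estimate}\label{S:err}

By Lemma \ref{L:X}(ii), the map $G$ and multiplication by $V$ are Lipschitz on bounded subsets of $\cX$. The free group $e^{\ri t\Delta}$ multiplies $\hat w$ by a function of modulus one, so it is a strongly continuous group of isometries of $\cX$. The contraction principle, applied to Duhamel's formula for this group, gives a solution $w$ of \eqref{E:w} with $w(0)=U_0^\eps(0)$. It is continuous with values in $\cX$ and can be continued as long as $\|w(t)\|_\cX$ stays bounded. The same argument works in $\cW^0$, because $V$, $\sigma$ and $W$ have absolutely summable Fourier coefficients. It gives uniqueness in $C([0,t_0],\cW^0)$ for any $t_0>0$.

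Put $y(t):=\|w(t)-U_0^\eps(t)\|_\cX$ and $z:=w-w^{\rm ext}$. Subtracting \eqref{E:res} from \eqref{E:w}, we obtain
$$
\ri\pa_tz=Hz+\eps\big(G(w)-G(U_0^\eps)\big)-\eps^2R,\qquad z(0)=-\eps U_1^\eps(0).
$$
Let $\eps\leq1$, and let $[0,t_0]\subset[0,T_0/\eps]$ be any interval on which $w$ exists and $y\leq1$. On this interval $\|G(w)-G(U_0^\eps)\|_\cX\leq cy$. Hence Lemma \ref{L:lin} and \eqref{E:bounds} give
$$
y(t)\leq\|z(t)\|_\cX+c\eps\leq c\eps+c\int_0^t\big(\eps y(\tau)+\eps^2\big)\dd\tau\leq c_1\eps+c_1\eps\int_0^ty(\tau)\dd\tau,
$$
with $c_1$ independent of $\eps$ and $t_0$. By Gronwall's inequality,
\begin{equation}\label{E:y}
y(t)\leq M\eps\quad\text{on }[0,t_0],\qquad M:=c_1e^{c_1T_0}.
\end{equation}
Choose $\eps_0:=\min\{1,1/(2M)\}$ and let $\eps<\eps_0$. Then \eqref{E:y} gives $y\leq\frac12$ on every such interval. As $y$ is continuous and $y(0)=0$, it cannot reach the value $1$ before time $T_0/\eps$. Thus $w$ stays bounded in $\cX$, exists on all of $[0,T_0/\eps]$, and satisfies \eqref{E:y} there.

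Finally, $u=\eps^{1/2}e^{-\ri\omega_0t}w$ takes values in $\cW^0$, so it vanishes as $|x|\to\infty$. By Lemma \ref{L:X}(i),
$$
\sup_{x\in\R^d}|u(x,t)-u^{\rm app}(x,t)|\leq c\,\eps^{1/2}y(t)\leq cM\eps^{3/2}.
$$
Theorem \ref{T:main} is proved. \qed

\begin{remark}
Assumptions (A2) and (A6) were used only for \eqref{E:vg}. Without them the theorem and its proof remain valid if $v_g^{(j)}\cdot\nabla_XA_j$ in \eqref{E:CME} is replaced by
$$
\sum_{r:\ k^{(r)}=k^{(j)}}\jb{-2\ri\nabla\phi_r,\phi_j}\cdot\nabla_XA_r .
$$
This covers carriers at conical band crossings, where the group velocity does not exist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS18} J.~Arbunich and C.~Sparber. Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures. \emph{J. Math. Phys.} 59 (2018), 011509.

\bibitem{BSTU06} K.~Busch, G.~Schneider, L.~Tkeshelashvili, and H.~Uecker. Justification of the nonlinear Schr\"odinger equation in spatially periodic media. \emph{Z. Angew. Math. Phys.} 57 (2006), 905--939.

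\bibitem{CDS10} R.~Carles, E.~Dumas, and C.~Sparber. Multiphase weakly nonlinear geometric optics for Schr\"odinger equations. \emph{SIAM J. Math. Anal.} 42 (2010), 489--518.

\bibitem{CL09} M.~Colin and D.~Lannes. Short pulses approximations in dispersive media. \emph{SIAM J. Math. Anal.} 41 (2009), 708--732.

\bibitem{Dan26} E.~Danesi. Rigorous derivation of an effective model for periodic Schr\"odinger equations with linear band crossing of Dirac type. arXiv:2603.17747 (2026).

\bibitem{DH17} T.~Dohnal and L.~Helfmeier. Justification of the coupled mode asymptotics for localized wavepackets in the periodic nonlinear Schr\"odinger equation. \emph{J. Math. Anal. Appl.} 450 (2017), 691--726.

\bibitem{DR18} T.~Dohnal and D.~Rudolf. NLS approximation for wavepackets in periodic cubically nonlinear wave problems in $\R^d$. arXiv:1710.07077 (2017).

\bibitem{DW} T.~Dohnal and L.~Wahlers. Coupled mode equations and gap solitons in higher dimensions. arXiv:1810.04944 (2018).

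\bibitem{GMS08} J.~Giannoulis, A.~Mielke, and C.~Sparber. Interaction of modulated pulses in the nonlinear Schr\"odinger equation with periodic potential. \emph{J. Differential Equations} 245 (2008), 939--963.

\bibitem{JMR94} J.-L.~Joly, G.~M\'etivier, and J.~Rauch. Coherent nonlinear waves and the Wiener algebra. \emph{Ann. Inst. Fourier} 44 (1994), 167--196.

\bibitem{SU01} G.~Schneider and H.~Uecker. Nonlinear coupled mode dynamics in hyperbolic and parabolic periodically structured spatially extended systems. \emph{Asymptot. Anal.} 28 (2001), 163--180.

\end{thebibliography}

\end{document}
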